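\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}

\title[Faithful characteristic random subgroups]{Characteristic random subgroups of the infinite rank free group can be faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random subgroups of the free group $F_\infty$ whose distribution is unchanged by every automorphism. A random cover of fixed finite degree gives an example, but it always contains a fixed nontrivial normal subgroup. We construct continuum many examples which are weakly mixing under conjugation, almost surely nontrivial and self-normalizing, and faithful: no nontrivial word lies in the subgroup with probability one. This answers a question of Glasner and Hase about $F_\infty$ and about fundamental groups of infinite genus surfaces. We impose Burnside relations on the elements selected by a random homomorphism, and use Adian's periodic products to show that any given word survives with positive probability. We also determine all characteristic random subgroups of finite index in $F_\infty$.
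\end{abstract}

\maketitle

\section{Introduction}

An {\em invariant random subgroup} of a countable group $\Gamma$ is a Borel probability measure $\mu$ on the space $\Sub(\Gamma)$ of subgroups of $\Gamma$ which is preserved by conjugation. We write $H$ for a subgroup distributed according to $\mu$. The basic example is the stabilizer of a random point in a probability preserving action of $\Gamma$. We call $\mu$ {\em characteristic} if it is preserved by the whole automorphism group $\Aut(\Gamma)$. The words {\em ergodic} and {\em weakly mixing} will always refer to the action of $\Gamma$ by conjugation. For a characteristic measure, these conditions are stronger than the corresponding conditions on the action of $\Aut(\Gamma)$.

We say $\mu$ is {\em nontrivial} if $H\neq\{1\}$ almost surely. The {\em kernel} of $\mu$ is the normal subgroup
$$\ker\mu=\big\{g\in\Gamma~:~\mu\{H:g\in H\}=1\big\},$$
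and $\mu$ is {\em faithful} if its kernel is trivial. In the basic example, a nontrivial faithful $\mu$ corresponds to an action in which almost every point has a nontrivial stabilizer, although every nontrivial element moves a set of positive measure.

Let $F_\infty$ be the free group with basis $x_1,x_2,\ldots$. Bowen, Grigorchuk and Kravchenko \cite{BGK} found nonatomic weakly mixing characteristic random subgroups of $F_\infty$, but their examples have large kernels. Glasner and Hase found faithful examples in every non-elementary hyperbolic group, and were left with the following.

\begin{question}[{\cite[Question 3]{GH}}]
\label{q:GH}
Is there an ergodic, nontrivial, faithful characteristic random subgroup of $F_\infty$? Is there one in the fundamental group of a surface of infinite genus?
\end{question}

Infinite rank presents three obstacles:
\begin{enumerate}
\item If a word $w(x_1,\ldots,x_k)$ lies in $H$ with some probability, then the same is true of $w(x_1g_1,\ldots,x_kg_k)$ for all words $g_i$ in the remaining letters. So $w$ must behave much like a group law, while faithfulness forbids every law.
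\item The natural examples come from random homomorphisms to a finite group $G$, and their kernels contain all laws of $G$. Averaging over $G$ removes the kernel but destroys ergodicity.
\item A random {\em normal} subgroup is fixed by conjugation, so it is ergodic only if it is deterministic.
\end{enumerate}
To get past (1) and (2), we fix a large prime $p$, choose a random homomorphism to an elementary abelian $p$-group, and impose the relation $g^p=1$ only when the image of $g$ falls in a prescribed set. With positive probability, a given finitely generated free factor avoids this set entirely, and we show that it is then untouched by all the other relations. To get past (3), we do this inside a characteristic subgroup of infinite index. The result is a positive answer to Question \ref{q:GH}.

\begin{theorem}[Faithful characteristic random subgroups]
\label{thm:main}
Let $F$ be a free group of rank $r$, where $2\leq r\leq\aleph_0$. Then $F$ has continuum many characteristic random subgroups which are nontrivial, faithful, weakly mixing, and almost surely self-normalizing.
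\end{theorem}

The construction occupies \S\ref{sect:construction}, weak mixing is proved in \S\ref{sect:ergodicity}, and the proof is finished in \S\ref{sect:proofs}. The case of interest is $r=\aleph_0$. For finite $r$, the existence of a nontrivial faithful weakly mixing example is part of \cite[Theorem 3.6]{GH}.

The stabilizer of a self-normalizing subgroup under conjugation is the subgroup itself. So Theorem \ref{thm:main} also provides probability preserving actions of $\Aut(F_\infty)$ whose restrictions to the inner automorphisms are faithful and weakly mixing, and in which the stabilizer in $F_\infty$ of almost every point determines that point.

\begin{corollary}[Surfaces of infinite type]
\label{cor:surfaces}
The conclusion of Theorem \ref{thm:main} holds for the fundamental group of every connected surface of infinite genus.
\end{corollary}
\begin{proof}
Such a surface is not compact, so its fundamental group is free. This group is countable and is not finitely generated, so it is isomorphic to $F_\infty$.
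\end{proof}

Because the measures are characteristic, they pass to larger groups.

\begin{corollary}[Groups with a free normal subgroup]
\label{cor:normal}
Suppose a countable group $\Gamma$ has a nonabelian free normal subgroup $F$. Then $\Gamma$ has continuum many nontrivial, faithful, weakly mixing invariant random subgroups. If $F$ is characteristic in $\Gamma$, then they may be taken to be characteristic.
\end{corollary}
\begin{proof}
View the measures of Theorem \ref{thm:main} as measures on $\Sub(\Gamma)$. Every automorphism of $\Gamma$ which preserves $F$ preserves them. Their kernels lie in $F$ and so are trivial. They are weakly mixing for $\Gamma$ because they are already weakly mixing for $F$.
\end{proof}

For instance, the second statement applies to a free product of countably infinitely many nontrivial countable abelian groups, since its commutator subgroup is free.

\subsection*{Primitive elements}
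An element of a free group is {\em primitive} if it belongs to a basis. Our examples can come as close as we like to satisfying a Burnside law on primitive elements.

\begin{theorem}[Almost periodic generators]
\label{thm:periodic}
Let $p\geq 665$ be a prime and let $\epsilon>0$. There is a characteristic random subgroup $\mu$ of $F_\infty$ with all the properties in Theorem \ref{thm:main} such that
$$\mu\{H:x^{12p}\in H\}>1-\epsilon\quad\text{for every primitive }x\in F_\infty.$$
\end{theorem}

See \S\ref{sect:examples} for the proof. One might try to put primitive elements themselves into $H$, rather than their powers. This is possible only for subgroups of finite index, and these can be classified. For a transitive subgroup $G$ of the symmetric group $\Sym(d)$, choose $\theta:F_\infty\to G$ by sending the basis to independent uniformly distributed elements of $G$. Let $\mu_G$ be the distribution of $\{g:\theta(g)(1)=1\}$.

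\begin{theorem}[Finite index]
\label{thm:finite}
Let $\mu$ be a characteristic random subgroup of $F_\infty$.
\begin{enumerate}
\item[(a)] If $H$ has finite index almost surely, then $\mu$ is a countable convex combination of the measures $\mu_G$.
\item[(b)] For every primitive element $x$ we have
$$\mu\{H:x\in H\}=\int\frac{1}{[F_\infty:H]}\,d\mu(H),\quad\text{where }\frac1\infty=0.$$
\end{enumerate}
\end{theorem}

This is proved in \S\ref{sect:proofs}. An ergodic faithful $\mu$ has infinite index almost surely, since otherwise the index would be a constant $d$ and $x_1^{d!}$ would lie in the kernel. By (b), it almost surely contains no primitive element.

\section{Context on characteristic random subgroups}

Invariant random subgroups were given their name by Ab\'ert, Glasner and Vir\'ag \cite{AGV}. Characteristic random subgroups were introduced in \cite{BGK}, largely because a characteristic random subgroup of a normal subgroup is an invariant random subgroup of the ambient group. Corollary \ref{cor:normal} is an instance of their argument. The same paper classifies the characteristic random subgroups of free abelian and elementary abelian groups of infinite rank using de Finetti's theorem. Our proof of Theorem \ref{thm:finite}(a) is a nonabelian version of that method.

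The weakly mixing examples in \cite{BGK} come from a random subgroup of $K/[K,K]K^p$, where $K$ is a characteristic subgroup of infinite index in a free group. They therefore contain $[K,K]K^p$. We borrow from that paper the idea of placing the randomness on $K$ to obtain weak mixing.

Glasner and Hase \cite{GH}, building on work of Sun and of Kechris and Quorning \cite{KQ}, showed that every acylindrically hyperbolic group has a nontrivial faithful weakly mixing invariant random subgroup. Their construction takes place in a free normal subgroup which is a free product of conjugates of one cyclic group. For hyperbolic groups they obtain characteristic examples. Obstacle (1) above indicates why a different source of relations is wanted in $F_\infty$: the automorphic images of any one word have arbitrarily long overlaps.

The measures $\mu_G$ describe the random finite covers of a surface of infinite type studied by Hooper and Trevi\~no \cite{HT}. We use their lemma that these measures do not depend on the basis, which is Lemma \ref{lem:product} below.

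Finally, there is a literature on laws which hold with positive probability. Larsen and Shalev \cite{LS} studied the question of whether such a law forces a genuine one in a residually finite group. Without residual finiteness, Goffer and Greenfeld \cite{GG} constructed a finitely generated group which contains a nonabelian free subgroup although almost all of its elements, in an asymptotic sense, satisfy a Burnside law. The idea of making most elements periodic while protecting a free subgroup is common to their work and ours. We need a rule for selecting the periodic elements which is compatible with all automorphisms, and for our rule the protection is supplied by Adian's periodic products \cite{Adian}. Our quotients need not be residually finite; see \S\ref{sect:invisible}.

\section{Background on free groups}
\label{sect:background}

We give $\Sub(\Gamma)$ the topology it inherits from $\{0,1\}^\Gamma$. A {\em cylinder set} is a set of subgroups defined by specifying, for each of finitely many elements, whether it belongs to the subgroup. A probability preserving action is weakly mixing if the diagonal action on the product of two copies is ergodic. For a group $N$, we write $N^\ell$ for the subgroup generated by all $\ell$-th powers.

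Let $L$ be a free group with a chosen basis, and let $N$ be a subgroup. The {\em Schreier graph} $X$ of $N$ has a vertex for each coset $Nu$, and an edge labeled $s$ from $Nu$ to $Nus$ for each basis element $s$. Its fundamental group at the base vertex $N$ is $N$. We use two standard facts.
\begin{enumerate}
\item[(G1)] The fundamental group of a connected subgraph containing the base vertex is a free factor of $N$. In particular, a word which labels an embedded cycle through the base vertex is primitive in $N$.
\item[(G2)] Suppose $N$ is normal. Then $Q=L/N$ acts on $X$ by left translation, freely on vertices and on edges. For a prime $\ell$, the group $H_1(N;\Z/\ell)=N/[N,N]N^\ell$ is the group of finitely supported cycles in $X$ with coefficients in $\Z/\ell$, and conjugation acts on it by translation.
\end{enumerate}
In the setting of (G2), only finitely many elements of $Q$ move one given finite subgraph so that it meets another. So every nonzero class in $H_1(N;\Z/\ell)$ has a finite stabilizer in $Q$. It also follows that a nontrivial normal subgroup of infinite index has infinite rank.

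Let $N$ be a countable free group and let $G$ be a finite group. The {\em product measure} on $\Hom(N,G)$ is the distribution of the homomorphism sending a basis to independent uniform elements of $G$.

\begin{lemma}[{\cite[\S4.2]{HT}}]
\label{lem:product}
The product measure does not depend on the basis. In particular, its restriction to a finitely generated free factor $A$ of $N$ is uniform on $\Hom(A,G)$, and if $A*A'$ is a free factor of $N$, then the restrictions to $A$ and to $A'$ are independent.
\end{lemma}
\begin{proof}
We recall the argument. Define the measure using one basis, and let $T'$ be a finite subset of another. Then $T'\subset\langle T\rangle$ for a finite subset $T$ of the first basis. By the Kurosh subgroup theorem, $T'$ extends to a basis of $\langle T\rangle$. The restriction to $\langle T\rangle$ is uniform on the finite set $\Hom(\langle T\rangle,G)$, so the values on $T'$ are independent and uniform.
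\end{proof}

The one deep result that we use is the following. The group $P$ in the statement is the {\em $n$-periodic product} of $G_1$ and $G_2$. See \cite{AA} for a survey, and \cite{Coulon} for a geometric treatment for large exponents.

\begin{theorem}[Adian \cite{Adian}]
\label{thm:Adian}
Let $n\geq665$ be odd, and let $G_1$ and $G_2$ be groups without elements of order two. There is a quotient $P=(G_1*G_2)/R$ such that:
\begin{enumerate}
\item $R$ is the normal closure of a set of $n$-th powers.
\item $G_1$ and $G_2$ embed in $P$.
\item Every $y\in P$ which is not conjugate in $P$ to an element of $G_1$ or of $G_2$ satisfies $y^n=1$.
\end{enumerate}
\end{theorem}

\section{Random periodic relations}
\label{sect:construction}

In \S\ref{sect:relations} we associate a subgroup to each homomorphism. In \S\ref{sect:measures} we choose the homomorphism at random, which gives a nontrivial faithful characteristic random subgroup. In \S\ref{sect:triple} we pass to a random subgroup of index three, which will turn out to be self-normalizing.

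Throughout \S\ref{sect:construction} and \S\ref{sect:ergodicity}, we fix a nonabelian countable free group $F$, a nontrivial characteristic subgroup $K\subset F$ of infinite index, and a prime $p\geq665$. For example, $K$ could be $[F,F]$. The group $K$ is free of infinite rank. We fix a basis $c_1,c_2,\ldots$ of $K$, and set $D=[K,K]K^p$.

\subsection{Spaces of relations}
\label{sect:relations}
Let $V$ be the compact group $(\Z/p)^\N$, and let $\lambda$ be its Haar probability measure.

\begin{definition}
A {\em window} is a Borel set $U\subset V$ of positive measure which is invariant under multiplication by nonzero scalars and is disjoint from some open subgroup $V_0\subset V$.
\end{definition}

There is a window of any given measure $t\in(0,1)$. Indeed, choose an open subgroup $V_0$ with $\lambda(V_0)\leq1-t$. The quotient of $V\smallsetminus V_0$ by the nonzero scalars carries a nonatomic measure of total mass at least $t$, and so has a Borel subset of mass $t$.

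Fix a window $U$. For $\sigma\in\Hom(K,V)$, define
\begin{equation}
\label{eq:N}
N_\sigma=\big\langle\, g^p~:~g\in K\text{ and }\sigma(g)\in U\,\big\rangle.
\end{equation}
Since $V$ is abelian, the generating set is closed under conjugation by $K$. So $N_\sigma$ is normal in $K$, and it is contained in $D$. For fixed $w$, the condition $w\in N_\sigma$ is a countable union of Borel conditions on $\sigma$, so the map $\sigma\mapsto N_\sigma$ is Borel. An automorphism $\phi$ of $F$ preserves $K$, and so acts on $\Hom(K,V)$ by $\phi\cdot\sigma=\sigma\circ\phi^{-1}$. Directly from \eqref{eq:N}, we have
\begin{equation}
\label{eq:equivariance}
N_{\phi\cdot\sigma}=\phi(N_\sigma).
\end{equation}

The next statement is the key to faithfulness.

\begin{proposition}[Free factors outside the window survive]
\label{prop:survive}
Let $A$ be a finitely generated free factor of $K$. If $\sigma(A)\cap U=\emptyset$, then $A\cap N_\sigma=\{1\}$.
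\end{proposition}
\begin{proof}
We may assume $A$ is nontrivial. Write $K=A*B$, and let $\bar B=B/[B,B]B^p$. Neither $A$ nor $\bar B$ has an element of order two. Let $P$ be their $p$-periodic product, and let $q$ be the composition
$$K\to A*\bar B\to P.$$
Because $V$ is abelian of exponent $p$, the homomorphism $\sigma$ factors through $A*\bar B$. By statement (1) of Theorem \ref{thm:Adian}, it then factors through $P$. Write $\sigma=\bar\sigma\circ q$.

Suppose $\sigma(g)\in U$. The map $\bar\sigma$ is constant on conjugacy classes, and its values on the factor $A$ lie outside $U$. So $q(g)$ is not conjugate into $A$. If $q(g)$ is conjugate into $\bar B$, then $q(g)^p=1$ because $\bar B$ has exponent $p$. Otherwise $q(g)^p=1$ by statement (3). Thus $N_\sigma\subset\ker q$. By statement (2), $q$ is injective on $A$.
\end{proof}

\subsection{Measures on spaces of relations}
\label{sect:measures}
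The space $\Hom(K,V)$ is a compact abelian group. Let $m$ be its Haar probability measure. Under $m$, the values of $\sigma$ on any basis of $K$ are independent with distribution $\lambda$. The group $\Aut(F)$ acts on $\Hom(K,V)$ by continuous automorphisms and so preserves $m$. By \eqref{eq:equivariance}, the distribution of $N_\sigma$ is a characteristic random subgroup of $F$.

\begin{proposition}
\label{prop:N}
\begin{enumerate}
\item If $c$ is primitive in $K$, then $m\{\sigma:c^p\in N_\sigma\}=\lambda(U)$.
\item $N_\sigma$ is nontrivial for almost every $\sigma$.
\item If $w\in F$ is nontrivial, then $m\{\sigma:w\notin N_\sigma\}>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf (1)} If $\sigma(c)\in U$, then $c^p\in N_\sigma$ by definition. If $\sigma(c)\notin U$, then $\sigma(\langle c\rangle)$ misses $U$, because $U$ is invariant under nonzero scalars and does not contain $0$. In this case $c^p\notin N_\sigma$ by Proposition \ref{prop:survive}.

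{\bf (2)} The events $\sigma(c_i)\in U$ are independent and have the same positive probability, so one of them occurs almost surely.

{\bf (3)} This is clear if $w\notin K$. Otherwise, $w$ lies in $A=\langle c_1,\ldots,c_k\rangle$ for some $k$. With probability $\lambda(V_0)^k>0$ we have $\sigma(A)\subset V_0$, and then $w\notin N_\sigma$ by Proposition \ref{prop:survive}.
\end{proof}

\subsection{Triple covers}
\label{sect:triple}
Let $N$ be any subgroup of $F$. Choose $\theta\in\Hom(N,\Sym(3))$ according to the product measure, and let $\kappa_N$ be the distribution of
$$H=\{g\in N~:~\theta(g)(1)=1\}.$$
Lemma \ref{lem:product} shows that $\kappa_N$ is well defined and that
\begin{equation}
\label{eq:kappa}
\phi_*\kappa_N=\kappa_{\phi(N)}\quad\text{for all }\phi\in\Aut(F).
\end{equation}

We check that $\kappa_N$ depends measurably on $N$. Let $C$ be a cylinder set defined by words $w_1,\ldots,w_k$. Reading these words from the base vertex traces out a finite connected subgraph $Z$ of the Schreier graph of $N$ in $F$. As a based labeled graph, $Z$ is determined by which of the elements $uv^{-1}$ lie in $N$, where $u$ and $v$ run over prefixes of the $w_i$. The words $w_i$ which lie in $N$ lie in $\pi_1(Z)$, and by (G1) and Lemma \ref{lem:product} the restriction of $\theta$ to $\pi_1(Z)$ is uniform. So $\kappa_N(C)$ is a locally constant function of $N$.

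We may therefore define
\begin{equation}
\label{eq:mu}
\mu_{K,U}=\int_{\Hom(K,V)}\kappa_{N_\sigma}\,dm(\sigma).
\end{equation}

\begin{proposition}
\label{prop:mu}
The measure $\mu_{K,U}$ is a nontrivial faithful characteristic random subgroup of $F$. If $c$ is primitive in $K$, then
$$\mu_{K,U}\{H:c^p\in H\}=\tfrac13\lambda(U)\quad\text{and}\quad\mu_{K,U}\{H:c^{6p}\in H\}\geq\lambda(U).$$
\end{proposition}
\begin{proof}
The measure is characteristic by \eqref{eq:equivariance}, \eqref{eq:kappa} and the invariance of $m$. The subgroup $H$ has index at most three in the torsion-free group $N_\sigma$. So it is nontrivial and faithful by statements (2) and (3) of Proposition \ref{prop:N}.

By statement (1) of that proposition, $c^p\in N_\sigma$ with probability $\lambda(U)$. Suppose this happens. We have $c\notin N_\sigma$ because $N_\sigma\subset D$, so $c$ has order exactly $p$ in $K/N_\sigma$. In the Schreier graph of $N_\sigma$ with respect to a basis of $K$ containing $c$, the word $c^p$ therefore labels an embedded cycle. By (G1) it is primitive in $N_\sigma$. Hence $\theta(c^p)$ is uniform in $\Sym(3)$. It fixes $1$ with probability $\frac13$, and its sixth power is always the identity.
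\end{proof}

\section{Ergodicity}
\label{sect:ergodicity}

We now show that $\mu_{K,U}$ is weakly mixing. The two random choices in \eqref{eq:mu} are treated separately. Conjugation by $F/K$ mixes the choice of $\sigma$. Conjugation by $K$ fixes $\sigma$ and mixes the choice of $\theta$. The first step follows \cite{BGK}.

\begin{lemma}[Mixing the relations]
\label{lem:base}
The action of $F$ on $\big(\Hom(K,V),m\big)$ is weakly mixing.
\end{lemma}
\begin{proof}
The group $\Hom(K,V)^2$ is a countable product of copies of $\Hom(K/D,\Z/p)$. Its character group is thus a direct sum of copies of $K/D=H_1(K;\Z/p)$, on which $F$ acts by conjugation. By (G2), each nonzero element has a finite stabilizer in the infinite group $F/K$, and so has an infinite orbit. The Fourier coefficients of an invariant square integrable function are constant on orbits. So they vanish at every nontrivial character, and the function is constant.
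\end{proof}

\begin{lemma}[Mixing the triple cover]
\label{lem:fiber}
Let $N$ and $N'$ be normal subgroups of $K$ which are contained in $D$. Then $K$ acts ergodically on $\big(\Sub(F)^2,\kappa_N\times\kappa_{N'}\big)$.
\end{lemma}
\begin{proof}
The measures $\kappa_N$ and $\kappa_{N'}$ are $K$-invariant by \eqref{eq:kappa}. Let $C_1$ and $C_2$ be cylinder sets. We claim that
\begin{equation}
\label{eq:independent}
\kappa_N\big(C_1\cap c_jC_2c_j^{-1}\big)=\kappa_N(C_1)\,\kappa_N(C_2)\quad\text{for all large }j.
\end{equation}
Let $X$ be the Schreier graph of $N$ with respect to the basis $c_1,c_2,\ldots$ of $K$. Words outside $N$ never lie in $H$. Choose a finite connected subgraph $Z\subset X$ containing the base vertex, so that $A=\pi_1(Z)$ contains every word of $N$ which appears in the definition of $C_1$ or $C_2$. Then the event $C_1$ depends only on the restriction of $\theta$ to $A$. Since $c_j$ normalizes $N$, the event $c_jC_2c_j^{-1}$ depends only on the restriction to $c_jAc_j^{-1}$.

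The elements $c_j$ have distinct images in $K/N$, because $N\subset D$. So for all large $j$, the translate $c_jZ$ is disjoint from $Z$. Join these two subgraphs by the edge labeled $c_j$ leaving the base vertex. The resulting subgraph has fundamental group $A*c_jAc_j^{-1}$, which is a free factor of $N$ by (G1). Lemma \ref{lem:product} now gives \eqref{eq:independent}.

The same holds for $N'$. Finite unions of products of cylinder sets approximate all Borel sets. So, writing $\kappa=\kappa_N\times\kappa_{N'}$, we get
$$\lim_{j\to\infty}\kappa\big(E\cap c_jEc_j^{-1}\big)=\kappa(E)^2$$
for every Borel set $E\subset\Sub(F)^2$. If $E$ is $K$-invariant, this forces $\kappa(E)\in\{0,1\}$.
\end{proof}

\begin{proposition}
\label{prop:weak mixing}
The measure $\mu_{K,U}$ is weakly mixing.
\end{proposition}
\begin{proof}
Let $E\subset\Sub(F)^2$ be an $F$-invariant Borel set, and define
$$h(\sigma,\sigma')=\big(\kappa_{N_\sigma}\times\kappa_{N_{\sigma'}}\big)(E).$$
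By Lemma \ref{lem:fiber}, $h$ takes only the values $0$ and $1$. By \eqref{eq:equivariance} and \eqref{eq:kappa} it is $F$-invariant, so by Lemma \ref{lem:base} it is constant almost everywhere. The integral of $h$ is $(\mu_{K,U}\times\mu_{K,U})(E)$, which is therefore $0$ or $1$.
\end{proof}

\section{Further proofs}
\label{sect:proofs}

Here we show that our subgroups are self-normalizing, and then prove Theorems \ref{thm:main} and \ref{thm:finite}. We begin with a fact about relation modules.

\begin{lemma}
\label{lem:moves}
Let $N$ be a nontrivial normal subgroup of infinite index in a free group $L$, and let $g\in L\smallsetminus N$. Then the subspace
$$W=\{gz-z~:~z\in H_1(N;\Z/2)\}$$
is infinite.
\end{lemma}
\begin{proof}
We first find a class $z$ with $gz\neq z$. The group $L_0=\langle N,g\rangle$ is free of rank at least two, since $N$ has infinite rank, and $L_0/N$ is cyclic. Applying the Euclidean algorithm to finitely many basis elements by Nielsen moves, we get a basis of $L_0$ containing an element $b\in N$. In the Schreier graph of $N$ for this basis, $b$ labels a loop of length one at every vertex. Since $g$ moves the base vertex, it moves the homology class $z$ of the loop there.

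Now use the Schreier graph of $N$ in $L$, and set $Q=L/N$. Suppose $W$ is finite, and let $S$ be the finite set of edges in the supports of its elements. For all but finitely many $k\in Q$, the supports of both $kz$ and $gkz$ miss $S$. The difference $gkz-kz$ is supported in $S$, so it vanishes. That is,
\begin{equation}
\label{eq:stabilize}
k^{-1}gk\text{ fixes }z\text{ for all but finitely many }k\in Q.
\end{equation}
The stabilizer of $z$ in $Q$ is finite, so the conjugacy class of $g$ in $Q$ is finite. Its centralizer has finite index in $Q$, and so is infinite. Choosing $k$ in this centralizer which satisfies \eqref{eq:stabilize}, we find that $gz=z$. This is a contradiction.
\end{proof}

\begin{proposition}
\label{prop:self-normalizing}
For $\mu_{K,U}$-almost every $H$, the normalizer of $H$ in $F$ is $H$.
\end{proposition}
\begin{proof}
Fix $\sigma$ so that $N=N_\sigma$ is nontrivial. Then $N$ is normal and of infinite index in $K$, so it has infinite rank. Hence $\theta:N\to\Sym(3)$ is almost surely onto. In that case $H$ has index three in $N$ and is its own normalizer in $N$. Since $F$ is countable, it remains to show that a fixed $g\in F\smallsetminus N$ normalizes $H$ with probability zero.

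Suppose $\theta$ is onto and $gHg^{-1}=H$. The subgroup $N'=gNg^{-1}$ is normal in $K$ and contains $H$ with index three. So $N\cap N'$ is a normal subgroup of $N$ containing $H$. It cannot equal $H$, and so it equals $N$. Comparing indices gives $N'=N$. We may therefore assume that $g$ normalizes $N$.

Conjugation by $g$ then preserves the normal core of $H$ in $N$, which is $\ker\theta$. So it preserves the unique subgroup of index two in $N$ containing $\ker\theta$. In other words, the character $\chi=\sgn\circ\theta$ is $g$-invariant. This says that $\chi$ is trivial on the subspace $W$ of Lemma \ref{lem:moves}, applied to $L=\langle K,g\rangle$. But $\chi$ is distributed according to Haar measure on $\Hom(N,\{\pm1\})$, so it is trivial on a given subspace of dimension $k$ with probability $2^{-k}$. As $W$ is infinite, the probability is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
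Take $K=[F,F]$ and any prime $p\geq665$. For each $t\in(0,1)$, choose a window $U$ of measure $t$. By Propositions \ref{prop:mu}, \ref{prop:weak mixing} and \ref{prop:self-normalizing}, the measure $\mu_{K,U}$ has all the required properties. Different values of $t$ give different measures, because $c_1^p$ lies in $H$ with probability $t/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
{\bf (a)} The index is an $\Aut(F_\infty)$-invariant Borel function of $H$, so we may assume that it is a constant $d$. Given $H$, there are $(d-1)!$ transitive actions $\theta:F_\infty\to\Sym(d)$ in which the stabilizer of $1$ is $H$. Choose one of them uniformly. The distribution of $\theta$ is invariant under $\Aut(F_\infty)$, so the sequence $\theta(x_1),\theta(x_2),\ldots$ is exchangeable. By de Finetti's theorem, its empirical distributions converge almost surely to a random probability measure $\rho$ on $\Sym(d)$. Conditioned on $\rho$, the terms are independent with distribution $\rho$.

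Let $\phi$ be the automorphism which sends $x_1$ to $x_1x_2$ and fixes the other basis elements. Replacing $\theta$ by $\theta\circ\phi$ changes neither the distribution of $\theta$ nor the value of $\rho$. So the conditional distribution of $\theta(x_1)\theta(x_2)$ is also $\rho$. That is, $\rho*\rho=\rho$ almost surely. The support of $\rho$ is then closed under multiplication, so it is a subgroup $G$. If $a$ maximizes $\rho$, then the equation
$$\rho(a)=\sum_{b\in G}\rho(b)\rho(b^{-1}a)$$
shows that $\rho$ is constant on $G$. The image of $\theta$ lies in $G$, so $G$ is transitive. Conditioned on $G$, the distribution of $H$ is $\mu_G$.

{\bf (b)} The formula holds for each $\mu_G$, since $\theta(x)$ is uniform in a transitive group. By (a), it remains to treat the case in which $H$ has infinite index almost surely. All primitive elements lie in one $\Aut(F_\infty)$-orbit, so they belong to $H$ with the same probability $\beta$. We must show that $\beta=0$.

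Let $F_k=\langle x_1,\ldots,x_k\rangle$, and let $\mathcal F_k$ be the $\sigma$-algebra generated by $H\cap F_k$. For $g\in F_k$, there is an automorphism which fixes $F_k$ pointwise and sends $x_{k+1}$ to $x_{k+1}g^{-1}$. So almost surely,
$$\mu\big(x_{k+1}g^{-1}\in H\,\big|\,\mathcal F_k\big)=\mu\big(x_{k+1}\in H\,\big|\,\mathcal F_k\big)\quad\text{for all }g\in F_k.$$
The event on the left says that $Hx_{k+1}=Hg$. These events are mutually exclusive for elements $g$ in different right cosets of $H\cap F_k$, and the partition of $F_k$ into these cosets is $\mathcal F_k$-measurable. The common conditional probability is thus at most $1/[F_k:H\cap F_k]$, and
$$\beta\leq\int\frac{1}{[F_k:H\cap F_k]}\,d\mu(H).$$
As $k\to\infty$, the index in the denominator increases to $[F_\infty:H]=\infty$. Dominated convergence gives $\beta=0$.
\end{proof}

\section{Examples}
\label{sect:examples}

\subsection{The subgroup generated by squares}
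In infinite rank, we can choose $K$ so that it contains a power of every element.

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Let $K$ be the subgroup of $F_\infty$ generated by all squares. It is characteristic, and the quotient is an infinite elementary abelian $2$-group. Choose a window $U$ with $\lambda(U)>1-\epsilon$, and let $\mu=\mu_{K,U}$. This measure has the properties in Theorem \ref{thm:main} by Propositions \ref{prop:mu}, \ref{prop:weak mixing} and \ref{prop:self-normalizing}.

Let $x$ be primitive in $F_\infty$. In the Schreier graph of $K$ for a basis containing $x$, the word $x^2$ labels an embedded cycle of length two. By (G1), $c=x^2$ is primitive in $K$. Proposition \ref{prop:mu} shows that $c^{6p}=x^{12p}$ lies in $H$ with probability at least $\lambda(U)$.
\end{proof}

In this example, $F_\infty$ acts faithfully on $\big(\Sub(F_\infty),\mu\big)$, and yet every primitive element acts with period dividing $12p$ on a set of measure greater than $1-\epsilon$.

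\subsection{Words which finite quotients do not see}
\label{sect:invisible}
Proposition \ref{prop:survive} cannot be proved by mapping to finite groups. To see this, take the simplest window,
$$U=\{v\in V~:~v_1\neq0\}.$$
Recall that an automorphism $\alpha$ of a group is {\em splitting of order $p$} if $\alpha^p=1$ and $y\,\alpha(y)\cdots\alpha^{p-1}(y)=1$ for every element $y$. A finite group with such an automorphism is nilpotent by Kegel's theorem \cite{Kegel}. By a theorem of Khukhro \cite[Chapter 7]{Khukhro}, its nilpotency class is bounded in terms of $p$ and the number of generators.

\begin{proposition}
For this window, $K/N_\sigma$ is almost surely not residually finite.
\end{proposition}
\begin{proof}
Let $\sigma_1:K\to\Z/p$ be the first coordinate of $\sigma$. Almost surely, there are distinct basis elements $a$, $b$ and $c$ of $K$ with $\sigma_1(a)=\sigma_1(b)=0$ and $\sigma_1(c)\neq0$. By Proposition \ref{prop:survive}, $\langle a,b\rangle$ embeds in $K/N_\sigma$.

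Let $f$ be a homomorphism from $K$ to a finite group with $N_\sigma\subset\ker f$. Let $M\subset\ker\sigma_1$ be generated by the $2p$ elements $c^iac^{-i}$ and $c^ibc^{-i}$ with $0\leq i<p$. We have $f(c)^p=1$, and $f(yc)^p=1$ for all $y\in M$. So conjugation by $f(c)$ is a splitting automorphism of order $p$ of $f(M)$. Hence $f(M)$ is nilpotent of class at most some $k$ depending only on $p$. A nontrivial element of the $(k+1)$-st term of the lower central series of $\langle a,b\rangle$ is then nontrivial in $K/N_\sigma$ and is killed by every such $f$.
\end{proof}

All the subgroups we have constructed lie in the proper subgroup $K$. In the terminology of \cite{GH}, they are not {\em spanning}, where $\mu$ is spanning if no proper subgroup contains $H$ almost surely. Our method does not decide the following.

\begin{question}
Does $F_\infty$ have an ergodic characteristic random subgroup which is both faithful and spanning?
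\end{question}

\end{document}
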